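# The loudest cosmological gravitational-wave backgrounds: a sharp upper limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for gravitational waves from the early Universe raise the question of how loud a cosmological background can be. Giblin and Thrane gave a rule of thumb for short-lived sources. In this letter we prove an upper limit for radiation-era sources of any duration and any statistics. We first show that the radiated energy depends only on stress correlations on or outside the light cone. Suppose these extend no farther than a length $D_*$, and the rms transverse-traceless stress is at most a fraction $s$ of the total energy density. Then the fraction of energy radiated is at most $\frac32s^2H_*D_*$. The constant is optimal, and we find the exact optimum for every stress history. When all correlations stay within a fixed comoving distance, we derive a sum rule that characterizes the attainable spectra for $H_*D_*\ll1$, and the best constant becomes $0.913$. For the fiducial parameters of the rule of thumb, this maximum is about 400 times the earlier estimate.

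---

Pulsar timing arrays have reported evidence for a gravitational-wave (GW) background at nanohertz frequencies [1]. Terrestrial and space-based interferometers will extend the search over many more decades in frequency. Phase transitions, preheating, turbulence and defects could all contribute [2]. Each is characterized by its spectrum and total energy,

$$
\Omega(k)=\frac1\rho\frac{d\rho_{\rm gw}}{d\ln k},\qquad \Omega_{\rm tot}=\int\Omega(k)\,d\ln k, \tag{1}
$$

where $\rho$ is the total energy density. We evaluate both in the radiation era, after production ends.

Giblin and Thrane [3] estimated the largest likely signal from a short-lived source with wavenumber $k_*$. Their amplitude scales as $(H/k_*)^2$. For $k_*=100H$, it peaks today at $4.7\times10^{-8}\alpha^2\beta w^2$, where $\alpha$ is the energy fraction of the source, $w$ its equation of state, and $\beta$ measures its anisotropy. They stress that this is not an upper limit. Indeed, long-lived sound waves give a signal *linear* in the length scale of the flow [4,5], and relativistic turbulence can be similarly efficient [6]. Those results rest on simulations or on models of the unequal-time correlator, so they leave open whether another source could do much better.

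The rule of thumb has recently been extended to inflation [7]. Bounds have also been derived for thermal plasmas [8,9] and astrophysical populations [10]. For a general source, the best theoretical limit we know of replaces the correlator by a fully coherent one [7,11]. That limit does not decrease as a long-lived source is made smaller.

Here we derive a limit that does, and prove that it is optimal. It shows that the linear scaling found for sound waves is the best possible under a weak assumption on correlations.

As in Ref. [3], we work to first order in the tensor perturbation of a flat, radiation-dominated universe. We use conformal time $\eta$, with $a\propto\eta$, and comoving lengths. Let $\Pi_{ij}$ be the traceless stress in an orthonormal frame, divided by $\rho$, with its mean removed. We take it to be a real random field that is statistically homogeneous in space. It is mean-square continuous for $0<\eta_i\le\eta\le\eta_f$ and zero at other times. It need not be Gaussian, isotropic or stationary. Its correlator is

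$$
\xi_{ijlm}(\mathbf r;\eta,\eta')=\langle\Pi_{ij}(\mathbf x+\mathbf r,\eta)\Pi_{lm}(\mathbf x,\eta')\rangle=\int\!\frac{d^3k}{(2\pi)^3}e^{i\mathbf k\cdot\mathbf r}P_{ijlm}(\mathbf k;\eta,\eta').
$$

We write $\Lambda(\hat{\mathbf k})$ for the transverse-traceless (TT) projector and a colon for full contraction. The strength of the source is measured by

$$
s^2(\eta)=\langle\Pi^{TT}_{ij}\Pi^{TT}_{ij}\rangle,\qquad \gamma=\frac s\eta,\qquad B=\int\gamma^2\,d\eta . \tag{2}
$$

We make one assumption about correlations. There is a continuous, nondecreasing function $g(\eta)>\eta$ such that

$$
\xi(\mathbf r;\eta,\eta')=0\quad\text{if }\ \eta'\ge g(\eta)\ \text{ and }\ |\mathbf r|>\eta'-\eta . \tag{3}
$$

This restricts only spacelike separations. The stress at a given place may remain correlated forever.

When $g=\eta+D$, we call $D$ the coherence length. Three kinds of source have one:

- sources that decorrelate completely after a time $D$;
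- *confined* sources, for which $\xi=0$ at $|\mathbf r|>D$ for all pairs of times;
- sources whose correlations spread at a speed $v<1$, so that $\xi=0$ at $|\mathbf r|>\ell+v|\eta'-\eta|$. These have $D=\ell/(1-v)$.

Stationary Gaussian sound waves with equal-time velocity correlations of range $\ell$ are of the third kind, with $v=c_s$. Their velocity correlator evolves with $\cos[c_s|\nabla|(\eta'-\eta)]$, and the stress correlator is quadratic in it.

The rescaled strain $u_{ij}=\eta h_{ij}$ obeys

$$
u_{ij}''-\nabla^2u_{ij}=6\,\Pi^{TT}_{ij}/\eta ,
$$

and the late-time energy fraction is $\Omega_{\rm tot}=\langle u_{ij}'u_{ij}'+\nabla u_{ij}\cdot\nabla u_{ij}\rangle/24$. Define the pair of fields

$$
F(\eta)=\eta^{-1}\big(\cos(|\nabla|\eta)\,\Pi^{TT},\ \sin(|\nabla|\eta)\,\Pi^{TT}\big).
$$

We regard it as a vector in a real Hilbert space, with squared norm equal to its mean square at a point. Thus $\|F\|=\gamma$. For the retarded solution, each mode of $(u',|\nabla|u)$ is an orthogonal transformation of the same mode of $6\int F\,d\eta$. With $\tau=\eta'-\eta$, this gives the standard expression [2] in the form

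$$
\Omega_{\rm tot}=\frac32\Big\|\int F\,d\eta\Big\|^2,\qquad
\big(F(\eta),F(\eta')\big)=\frac1{\eta\eta'}\int\!\frac{d^3k}{(2\pi)^3}\cos(k\tau)\,\Lambda\!:\!P . \tag{4}
$$

Our first step is to show that the inner product ignores correlations inside the light cone. This is a form of Huygens' principle, and we use the Radon transform as in its classical treatment [12]. The TT projector is nonlocal, but it is constant along each line through $\mathbf k=0$, which is all we need.

Suppose that $\xi$ is integrable in $\mathbf r$. For a unit vector $\mathbf n$, define

$$
R_{\mathbf n}(z)=\int d^3r\,\delta(z-\mathbf n\cdot\mathbf r)\,\Lambda(\mathbf n)\!:\!\xi(\mathbf r;\eta,\eta').
$$

Its Fourier transform is $\Lambda(\mathbf n)\!:\!P(k\mathbf n)$, for real $k$ of either sign. Since $P$ is the cross-spectrum of two fields of finite variance, $\int|P|\,d^3k<\infty$. Hence, for almost every $\mathbf n$, the function $k^2\Lambda\!:\!P(k\mathbf n)$ is integrable in $k$, and $R_{\mathbf n}$ is twice continuously differentiable.

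Now use $\Lambda(-\mathbf n)=\Lambda(\mathbf n)$ and write $\int d^3k=\frac12\oint d\mathbf n\int_{-\infty}^\infty k^2dk$. The radial integral in Eq. (4) equals $-\pi[R_{\mathbf n}''(\tau)+R_{\mathbf n}''(-\tau)]$. Because $R_{-\mathbf n}(z)=R_{\mathbf n}(-z)$,

$$
\big(F(\eta),F(\eta')\big)=-\frac1{8\pi^2\eta\eta'}\oint d\mathbf n\,R_{\mathbf n}''(\tau). \tag{5}
$$

The plane $\mathbf n\cdot\mathbf r=\tau$ never enters the ball $|\mathbf r|<|\tau|$. If $\xi$ vanishes outside this ball, then $R_{\mathbf n}(z)=0$ for $|z|>|\tau|$, and $R_{\mathbf n}''(\tau)=0$ by continuity. Equation (3) therefore implies

$$
\big(F(\eta),F(\eta')\big)=0\quad\text{for }\eta'\ge g(\eta). \tag{6}
$$

Waves emitted at two such times contribute no interference term to the total energy.

Next, we turn this orthogonality into a bound. We adapt the splitting used for sums of finitely dependent random variables [13]. Choose a measurable function $p(\eta)$ on $[\eta_i,g(\eta_f)]$, bounded above and below by positive constants, with

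$$
\int_t^{g(t)}p\,d\eta\le1\quad\text{for all }t\in[\eta_i,\eta_f]. \tag{7}
$$

Use $\theta=\int^\eta p$ as a clock, and set $G(\theta)=F/p$, extended by zero. Then

$$
\int F\,d\eta=\int_0^1d\theta\sum_{n\in\mathbb Z}G(\theta+n).
$$

By Eqs. (6) and (7), the terms of the sum are mutually orthogonal. The Cauchy–Schwarz inequality in $\theta$ gives $\|\int F\,d\eta\|^2\le\int\|G\|^2d\theta=\int(\gamma^2/p)\,d\eta$. Thus

$$
\Omega_{\rm tot}\le\frac32J,\qquad J\equiv\inf_p\int\frac{\gamma^2}{p}\,d\eta . \tag{8}
$$

Taking $p\to\gamma/\!\int\gamma\,d\eta$ recovers the fully coherent limit $\frac32(\int s\,d\ln\eta)^2$, so Eq. (8) is never weaker than that limit. For a source with coherence length $D$, the choice $p=1/D$ gives

$$
\Omega_{\rm tot}\le\frac32DB\le\frac32s_{\max}^2H_*D_* . \tag{9}
$$

Here $H_*D_*=D/\eta_i$ is the physical coherence length in Hubble units when the source starts. The last expression is independent of the duration. For a source lasting a Hubble time, it improves on the coherent limit by a factor of order $H_*D_*$.

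Equation (3) can also follow from local dynamics alone. Suppose that the state at some time $\eta_0\le\eta_i$ is independent in regions more than $\ell>0$ apart. Suppose also that it evolves, however nonlinearly, with signal speed at most $v<1$. Two events are then independent if $|\mathbf r|>\ell+v(\eta+\eta'-2\eta_0)$. So Eq. (3) holds with

$$
g=\eta_c+\lambda(\eta-\eta_c),\qquad \lambda=\frac{1+v}{1-v},\qquad \eta_c=\eta_0-\frac{\ell}{2v}.
$$

Choosing $p=1/[(\eta-\eta_c)\ln\lambda]$ yields

$$
\Omega_{\rm tot}\le3\,{\rm artanh}(v)\int\Big(1-\frac{\eta_c}{\eta}\Big)s^2\,d\ln\eta . \tag{10}
$$

We now show that Eq. (8) cannot be improved for any $s$ and $g$. Let $I_t=[t,g(t)]$. For a probability measure $\mu$ on $t\in[\eta_i,\eta_f]$, let $m(\eta)$ be the probability that $\eta\in I_t$. Rescaling $p$ gives

$$
J=\inf_p\max_\mu\int mp\,d\eta ,
$$

where $p$ now ranges over the convex set $\int(\gamma^2/p)\,d\eta\le1$. The functional is bilinear and weakly continuous in $\mu$, and the measures form a compact convex set. The minimax theorem [14] therefore allows us to exchange the infimum and the maximum.

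At fixed $\mu$, Cauchy–Schwarz bounds $\int mp$ below by $(\int\gamma\sqrt m)^2$. This value is approached by $p\propto(\gamma+\delta)/\sqrt{m+\delta}$ as $\delta\to0$. Hence

$$
J=\max_\mu\Big(\int\gamma\sqrt m\,d\eta\Big)^2 . \tag{11}
$$

Approximate the maximizing measure by finitely many weights $\mu_j$ at times $t_j$; the functions $m$ then converge almost everywhere. Set $\psi_j=\gamma\sqrt{\mu_j/m}$ on $I_{t_j}$ and zero elsewhere. Reduce each $\psi_j$ slightly so that it is continuous and vanishes at the ends of its interval. Consider

$$
\Pi=\eta\sum_j\psi_j(\eta)X_j(\mathbf x),
$$

where the $X_j$ are static TT plane waves with unit variance, wavenumber $q$ and independent random phases. This source obeys Eq. (3), and its variance is at most $s^2$. As $q\to0$, its energy tends to $\frac32\sum_j(\int\psi_j)^2$. Up to the arbitrarily small rounding error,

$$
\sum_j\Big(\int\psi_j\Big)^2=\sum_j\mu_j\Big(\int_{I_{t_j}}\frac{\gamma}{\sqrt m}\Big)^2\ge\Big(\int\gamma\sqrt m\Big)^2 .
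$$

Thus $\frac32J$ is the least upper bound on $\Omega_{\rm tot}$ among sources that obey Eq. (3) and have TT variance at most $s^2(\eta)$. For constant $s$ and $D$, taking consecutive windows of length $D$ shows that Eq. (9) is approached as $H_*D_*\to0$ and $\eta_f/\eta_i\to\infty$.

For confined sources we can go further and determine which *spectra* are possible. For real $k$ of either sign, define

$$
S(k,\omega)=\oint\frac{d\mathbf n}{4\pi}\int\frac{d\eta\,d\eta'}{\eta\eta'}\,e^{i\omega(\eta-\eta')}\Lambda(\mathbf n)\!:\!P(k\mathbf n;\eta,\eta').
$$

This is the direction-averaged TT power spectrum of $\int e^{i\omega\eta}\,\Pi\,d\eta/\eta$. It is nonnegative and even in $k$. Since $\Pi$ is real, it is also even in $\omega$. Equation (4) and Parseval's theorem give

$$
\Omega(k)=\frac{3k^3}{4\pi^2}S(k,k),\qquad B=\frac1{2\pi^3}\int_0^\infty\!d\omega\int_0^\infty\!dk\,k^2S(k,\omega). \tag{12}
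$$

Fix $\omega>0$. By confinement, every $R_{\mathbf n}$ is supported in $[-D,D]$, and so is the Fourier transform of $S$ in $k$. We use the following classical factorization [15], familiar from extremal problems for covariances of finite range [16]. A nonnegative integrable function whose Fourier transform is supported in $[-D,D]$ equals $|\hat A|^2$ for some square-integrable $A(z)$ supported in $[-D/2,D/2]$.

Since $k^2S$ is integrable, $b=dA/dz$ is square integrable. It is supported in the same interval and satisfies

$$
\int b\,dz=0,\qquad k^2S=|\hat b|^2,\qquad \int|b|^2dz=\frac1\pi\int_0^\infty k^2S\,dk .
$$

Let $c$ be the mean of $\cos\omega z$ over the interval. Averaging $|\hat b|^2$ over $k=\pm\omega$, and using $\int b=0$, we find

$$
\omega^2S(\omega,\omega)=\Big|\int b\,\sin\omega z\,dz\Big|^2+\Big|\int b\,(\cos\omega z-c)\,dz\Big|^2 .
$$

The functions $\sin\omega z$ and $\cos\omega z-c$ are orthogonal on the interval. The larger of their squared norms is $\frac D2\kappa(\omega D)$, where

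$$
\kappa(y)=1+\max\Big\{-\frac{\sin y}{y},\ \frac{\sin y}{y}-\frac{4(1-\cos y)}{y^2}\Big\}. \tag{13}
$$

Bessel's inequality then gives

$$
\omega^2S(\omega,\omega)\le\frac{D}{2\pi}\,\kappa(\omega D)\int_0^\infty k^2S(k,\omega)\,dk . \tag{14}
$$

Equality holds when $b$ is whichever of the two functions has the larger norm. Dividing by $\kappa$, integrating over $\omega$ and using Eq. (12), we obtain the sum rule

$$
\boxed{\ \int\frac{\Omega(k)}{\kappa(kD)}\,d\ln k\ \le\ \frac34\,D\int\frac{s^2(\eta)}{\eta^2}\,d\eta\ } \tag{15}
$$

The weight $\kappa$ tends to one at large $y$. It obeys $\kappa\le y^2/6$, because $|\sin\omega z|$ and $|\cos\omega z-1|$ are at most $|\omega z|$. The first entry in Eq. (13) peaks at $0.2172$, at $y\simeq4.49$. The second is nonpositive for $y\le\pi$ and less than $1/2\pi$ beyond. Confined sources therefore satisfy

$$
\Omega_{\rm tot}\le0.913\,s_{\max}^2H_*D_* . \tag{16}
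$$

The sum rule is also sufficient. Let $S_\omega(k)\propto|\hat b(k)|^2/k^2$ be the extremal function in Eq. (14), normalized so that $\int_0^\infty k^2S_\omega\,dk=2\pi^2$. It is even and entire of exponential type $D$. By the Paley–Wiener theorem, $S_\omega(|\mathbf k|)$ is the spectrum of a three-dimensional covariance that vanishes for $|\mathbf r|>D$.

Choose any probability measure $\nu$ on $\omega>0$. Take the five components of $\Pi$ in an orthonormal basis to be independent Gaussian fields, each with spectrum

$$
\tfrac12\,s(\eta)s(\eta')\int d\nu(\omega)\,S_\omega(|\mathbf k|)\cos\omega(\eta-\eta').
$$

This source is confined. Since $\Lambda$ has rank two, its TT variance is $s^2$. It radiates

$$
\Omega(k)=\frac{3k^3}{8\pi^2}\int d\nu(\omega)\,S_\omega(k)\big[|\hat\gamma(k-\omega)|^2+|\hat\gamma(k+\omega)|^2\big].
$$

Hold $s$ fixed as a function of $\eta/\eta_i$ and $\nu$ fixed as a measure in $\omega D$, and let $H_*D_*\to0$. On the scale $1/D$, the function $|\hat\gamma|^2$ becomes $2\pi B$ times a delta function. Therefore

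$$
\frac{\Omega(k)\,d\ln k}{DB}\ \longrightarrow\ \frac34\,\kappa(kD)\,d\nu(k)
$$

weakly. Because $\nu$ is arbitrary, every spectrum that saturates Eq. (15) is approached, for every stress history. Weaker spectra follow by rescaling. In particular, the weight $\kappa$ and the constant in Eq. (16) are optimal.

Moving correlations obey a similar low-frequency restriction. Suppose that the coherence length is $D$ and that equal-time correlations vanish beyond $\ell$. Equation (6) also holds for $|\nabla|^{-1}F$, with $R_{\mathbf n}$ replacing $-R_{\mathbf n}''$ in Eq. (5). Factorize the equal-time spectrum as above. Wirtinger's inequality, $\int|A|^2\le(\ell/\pi)^2\int|dA/dz|^2$, then gives $\||\nabla|^{-1}F\|\le\ell\gamma/\pi$. The clock argument yields

$$
\int\frac{\Omega(k)}{(k\ell)^2}\,d\ln k\le\frac{3}{2\pi^2}DB . \tag{17}
$$

Last, we relate $s$ to the energy $\rho_s$ of the source. Let $\alpha^2$ be the largest value of $\langle\rho_s^2\rangle/\rho^2$. This is the mean-square fraction that also enters Ref. [3]. The dominant energy condition places each eigenvalue of the spatial stress in $[-\rho_s,\rho_s]$. The squared norm of the traceless part is convex, so it is largest at a corner of this cube, where it is at most $\frac83\rho_s^2$ (see also Ref. [7]). Subtracting the mean and projecting can only reduce the mean square. Hence $s^2\le\frac83\alpha^2$, and

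$$
\Omega_{\rm tot}\le4\,\alpha^2H_*D_* . \tag{18}
$$

A conserved source that obeys the energy condition reaches this scaling, even at arbitrarily short wavelengths. Let $e=(\hat{\mathbf x}+i\hat{\mathbf y})\otimes(\hat{\mathbf x}+i\hat{\mathbf y})$. Let $0\le\chi\le1$ be smooth and supported in a cube of side $\epsilon$. Since $\nabla^4\Lambda$ is a differential operator,

$$
Y=q^{-4}\nabla^4\Lambda\big[\chi\,{\rm Re}(e\,e^{iqz})\big]
$$

is exactly TT and supported in the cube. It equals $\chi\,{\rm Re}(e\,e^{iqz})+O(1/q)$ uniformly, and the leading term has eigenvalues $\pm\chi$ and $0$.

Tile space with copies of $Y$, using independent random signs and a uniformly random overall shift, and call the result $X$. Divide time into intervals of length $D-\sqrt3\epsilon$. In each interval set

$$
\Pi=\Pi_0\,\psi(\eta)\,X(\mathbf x-\eta\hat{\mathbf z}),
$$

with an independent copy of $X$ and a smooth switch $0\le\psi\le1$. Correlated events have $|\mathbf r|\le|\tau|+\sqrt3\epsilon\le D$, so the source is confined.

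Give this source uniform energy density $\alpha\rho$, mean pressure $\alpha\rho/3$ and no momentum density. Its stress tensor is conserved on the background because $\Pi$ is TT. For $\Pi_0<2\alpha/3$ and large $q$, it obeys the dominant energy condition at every point.

For this moving pattern, the integrand of Eq. (4) contains $\cos(k\tau)\cos(k_z\tau)$. As $q\to\infty$, the spectrum concentrates where $k-|k_z|\to0$. The product then reduces to $\frac12$ plus a term that oscillates away in the time integrals. Each interval contributes $\frac34(\int\gamma\,d\eta)^2$. Letting $\chi,\psi\to1$, $\epsilon\to0$ and $\Pi_0\to2\alpha/3$ gives $s^2\to\frac89\alpha^2$. For a long-lived source with $H_*D_*\to0$,

$$
\Omega_{\rm tot}\simeq\tfrac34s^2H_*D_*=\tfrac23\alpha^2H_*D_* .
$$

The best constant in Eq. (18) thus lies between $2/3$ and $4$. We have not determined it exactly.

To compare with Ref. [3], we adopt its redshift factor, $7.78\times10^{-5}\times10^{-1/3}\simeq3.6\times10^{-5}$. The present-day limit is

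$$
\boxed{\ \Omega_{\rm tot,0}\ \le\ 5.4\times10^{-5}\,s_{\max}^2H_*D_*\ \le\ 1.44\times10^{-4}\,\alpha^2H_*D_*\ } \tag{19}
$$

In that paper, each of the nine TT stress components has variance $\alpha^2\beta w^2\rho^2$, so $s^2=9\alpha^2\beta w^2$. Table I shows its three scenarios, with the coherence length set to one wavelength of the source. The rule-of-thumb spectra are about one $e$-fold wide, so their peak heights can be compared with total energies.

| scenario | $s^2$ | rule of thumb [3] | confined, Eq. (16) | general, Eq. (19) |
|---|---|---|---|---|
| optimistic | $0.1$ | $5.0\times10^{-10}$ | $2.1\times10^{-7}$ | $3.4\times10^{-7}$ |
| realistic | $3\times10^{-4}$ | $1.5\times10^{-12}$ | $6.2\times10^{-10}$ | $1.0\times10^{-9}$ |
| pessimistic | $2\times10^{-6}$ | $9.9\times10^{-15}$ | $4.1\times10^{-12}$ | $6.8\times10^{-12}$ |

*Table I. Present-day energy densities for $H_*D_*=2\pi/100$. The last two columns are upper limits, attained up to relative corrections that vanish with $H_*D_*$.*

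These limits change what can be said about detectability. Giblin and Thrane found their realistic spectrum marginally detectable by the Einstein Telescope, and their pessimistic spectrum out of reach. Table I shows that a long-lived source with the pessimistic stress can carry more energy than that marginal signal.

In the other direction, Eq. (19) gives a necessary condition for any proposed source. A background with $\Omega_{\rm tot,0}=10^{-12}$ requires $\alpha^2H_*D_*\ge6.9\times10^{-9}$. One with $\Omega_{\rm tot,0}=10^{-8}$, the order of the pulsar-timing signal [1], requires $\alpha^2H_*D_*\ge6.9\times10^{-5}$. For confined sources, inserting a measured spectrum into Eq. (15) gives the smallest value of $B$ that could explain it at each $D$.

Several cases lie at or beyond the edge of our assumptions.

**Correlations with tails** outside the light cone violate Eq. (3), but the argument extends to them. Let $\varrho(|\tau|)$ bound the correlation coefficient between a stress component at one event and any linear combination of stresses at spacelike separation and time lag $\tau$. Suppose a random variable $Z$ is uncorrelated with $\Pi(\mathbf y,\eta')$ for all $|\mathbf y|>|\tau|$. Applying the derivation of Eq. (5) to $\langle Z\,\Pi(\mathbf y,\eta')\rangle$ shows that $Z$ is uncorrelated with $\cos(|\nabla|\tau)\Pi^{TT}(\mathbf 0,\eta')$. The latter therefore lies in the closed linear span of those spacelike stresses. With $\bar s^2=\langle\Pi_{ij}\Pi_{ij}\rangle$, it follows that $|(F(\eta),F(\eta'))|\le\varrho\,\bar s(\eta)\bar s(\eta')/\eta\eta'$. Using $2xy\le x^2+y^2$ in Eq. (4) gives

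$$
\Omega_{\rm tot}\le3\int_0^\infty\varrho\,d\tau\int\frac{\bar s^2}{\eta^2}\,d\eta .
$$

**Patterns that stay coherent at the speed of light** evade any such limit. The stress $\Pi\propto{\rm Re}(e\,e^{iq(z-\eta)})$ gives $\Omega_{\rm tot}\to\frac34s^2\ln^2(\eta_f/\eta_i)$ at large $q$. This is the resonance behind photon–graviton conversion [17]. It shows that a wavenumber and an energy fraction alone cannot give a limit that falls with $k_*/H$.

For **thin walls, strings and compact objects**, the rms energy fraction can far exceed the mean fraction. The limits still hold within linear theory, but they may be weak.

**Narrow lines** can rise above $\Omega_{\rm tot}$. Our results bound the average of $\Omega(k)$ over any $e$-fold in frequency, rather than its value at a point.

**Inflationary sources and other expansion histories** are not covered, because we used $a\propto\eta$ during production. We have also neglected the backreaction of the waves on the source.

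We have replaced the rule of thumb with an upper limit that is linear in the coherence length and independent of the source's lifetime. For confined sources, a single sum rule describes the attainable spectra. Our extremal sources are prescribed stress tensors, and how closely a given field theory can approach them remains a question about its dynamics. No source that meets our assumptions can exceed the limit.
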